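\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oq}{\mathcal{O}[\![q]\!]}
\newcommand{\DD}{\underline{\underline{D}}}

\begin{document}

\title{A short computation of the $f$--invariants of the beta family at the prime two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of von Bodecker's formulas for the $f$--invariants of the 2--primary beta family. We orient elliptic cohomology of level three so that it agrees with the Todd orientation at the cusp. All the formulas then follow by taking $q$--expansions in one binomial congruence, and no coefficient of the elliptic genus has to be computed.
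\end{abstract}

\section{Introduction and statement of the results}

The 2--line of the Adams--Novikov spectral sequence
$$\mathrm{Ext}^{*,*}_{BP_*BP}(BP_*,BP_*)\Rightarrow(\pi_*S^0)_{(p)}$$
is where $v_2$--periodic elements first appear. It was determined by Miller, Ravenel and Wilson for odd $p$ \cite{MRW}, and by Shimomura for $p=2$ \cite{Shi}. We work at $p=2$ and begin by recalling Shimomura's beta elements. In terms of the Hazewinkel generators, let
\begin{gather*}
x_0=v_2,\qquad x_1=v_2^2-v_1^2v_2^{-1}v_3,\qquad x_2=x_1^2-v_1^3v_2^3-v_1^5v_3,\\
y_1=v_1^2-4v_1^{-1}v_2,\qquad a_0=1,\qquad a_1=2,
\end{gather*}
and let $x_n=x_{n-1}^2$ for $n\geq3$, while $y_i=y_{i-1}^2$ and $a_i=3\cdot2^{i-1}$ for $i\geq2$. Take an odd $s\geq1$ and integers $n\geq i\geq0$, $m\geq1$ with $j=m2^i\leq a_{n-i}$. If $s=1$ and $i=0$, assume also that $j\leq2^n$. Then there is an element
\begin{equation}\label{first}
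\beta_{s2^n/j,i+1}=\eta\left(x_n^s/2^{i+1}v_1^j\right).
\end{equation}
Suppose further that $n>i\geq1$, and that either $n=j=2$ and $s\geq3$, or $n\geq3$ and $j\leq a_{n-i-1}$. Then there is also an element
\begin{equation}\label{second}
\beta_{s2^n/j,i+2}=\eta\left(x_n^s/2^{i+2}y_i^m\right).
\end{equation}
These fractions are formed in $v_2^{-1}BP_*/(2^\infty,v_1^\infty)$. By \cite{Shi}, they are invariant elements of the submodule $BP_*/(2^\infty,v_1^\infty)$, and $\eta$ denotes the Greek letter map, the composite of the two chromatic connecting homomorphisms. An index $1$ at the end is omitted.

Laures' $f$--invariant embeds the 2--line into a group built from divided congruences of modular forms \cite{Lau}. Hornbostel and Naumann computed it on two subfamilies of beta elements by Artin--Schreier theory \cite{HN}. For $p\geq5$, Behrens and Laures \cite{BL} expressed it through the modular forms that Behrens had attached to the beta family \cite{Beh}. Von Bodecker \cite{vB} adapted their argument to $p=2$ and level three, and evaluated $f$ on all the elements \eqref{first} and \eqref{second}. The purpose of this note is to give a simpler proof of his two theorems.

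To state them, let $E_1=1+6q+\cdots$ be the Eisenstein series of weight one for $\Gamma_1(3)$, and put
$$T=\frac{E_1^2-1}{4}=3q+\cdots.$$
The indices range over the values allowed above. Each congruence for $f(\beta_{N/j,r})$ is taken modulo the group $\DD_{3N-j}$ recalled in Section \ref{prelim}.

\begin{thm}[von Bodecker]\label{one}
For the beta elements of order two, with $s$ odd, we have:
\begin{itemize}
\item[\textup{(i)}] $f(\beta_s)\equiv\frac12T^s$ for $s\geq3$;
\item[\textup{(ii)}] $f(\beta_{2s/j})\equiv\frac12T^{2s}$;
\item[\textup{(iii)}] $f(\beta_{4s2^l/j})\equiv\frac12T^{4s2^l}+\frac12T^{(4s-1)2^l}$ for $l\geq0$.
\end{itemize}
In \textup{(iii)}, the second summand may be omitted if $j\leq3\cdot2^l$.
\end{thm}

\begin{thm}[von Bodecker]\label{two}
For the beta elements of higher order, with $s$ odd, we have:
\begin{itemize}
\item[\textup{(i)}] $f(\beta_{4s/2,2})\equiv\frac14T^{4s}$;
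\item[\textup{(ii)}] for $l\geq0$, $i\geq1$ and $j=m2^i\leq a_{l+2}$,
$$f(\beta_{s2^{l+i+2}/j,i+1})\equiv\frac1{2^{i+1}}T^{s2^{l+i+2}}+\frac12T^{(s2^{i+2}-1)2^l};$$
\item[\textup{(iii)}] $f(\beta_{4k/2,3})\equiv\frac{1+4k}8T^{4k}$ for $k\geq2$;
\item[\textup{(iv)}] for $l\geq0$, $i\geq1$ and $j=m2^i\leq a_{l+2}$,
$$f(\beta_{s2^{l+i+3}/j,i+2})\equiv\frac1{2^{i+2}}T^{s2^{l+i+3}}+\frac12T^{(s2^{i+3}-1)2^l}.$$
\end{itemize}
In \textup{(ii)} and \textup{(iv)}, the second summand may be omitted if $j\leq3\cdot2^l$.
\end{thm}

The proof in \cite{vB} expands the Hirzebruch genus to seventh order to find the images of $v_1$, $v_2$ and $v_3$. It then replaces the denominators $y_i^m$ by holomorphic forms where possible, converts powers of the Eisenstein series $E_3$ into powers of $T$, and treats the seven statements in turn.

We avoid these steps by choosing an orientation in which $v_2$ and $v_3$ vanish at the cusp. Then $v_2$ itself expands to $T$ modulo 2, so there is nothing to convert, and all we need to know about $v_3$ follows from its weight (Lemma \ref{orient}). We also work with $q$--expansions throughout, where the denominators are congruent to 1 and can be ignored. The justification, Lemma \ref{expand}, is the argument of \cite[Theorem 4.2]{BL} carried out at level three. One binomial congruence, the counterpart of \cite[Lemma 3]{vB}, then gives all seven statements together. No result of \cite{vB} is used.

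\section{Proof of the Theorems}

\subsection{Preliminaries}\label{prelim}

Both sides of the congruences to be proved are 2--primary torsion, so we localize at 2. Let $\cO=\Z_{(2)}[\zeta_3]$, a local ring with maximal ideal $(2)$. The ring of modular forms for $\Gamma_1(3)$ over $\cO$, graded by weight, is
$$M_*=\cO[E_1,E_3],$$
where $E_3=1-9q+\cdots$ has weight three \cite[\S3.2]{HN}. We write $g(q)\in\Oq$ for the expansion of a form $g$, and $g(0)$ for its constant term. Weight $w$ corresponds to topological degree $2w$.

The group $\DD_w$ consists of the elements of $\bigoplus_{h\leq w}M_h\otimes\Q$ whose expansion becomes integral after adding a constant and an element of $M_w\otimes\Q$. Thus $q$--expansion embeds $\DD_w\otimes\Q/\Z=\left(\bigoplus_{h\leq w}M_h\otimes\Q\right)/\DD_w$ into
$$W_w=\frac{\Oq\otimes\Q}{\Oq+\cO\otimes\Q+M_w\otimes\Q},$$
and we may compute there.

The ring $BP_*BP=BP_*[t_1,t_2,\dots]$ classifies strict isomorphisms of 2--typical formal group laws, and
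\begin{equation}\label{unit}
\eta_R(v_1)=v_1+2t_1,\qquad \eta_R(v_2)\equiv v_2+v_1t_1^2+v_1^2t_1\mod2;
\end{equation}
see \cite[Appendix A2]{Rav} and \cite[\S2.1]{HN}. By an \emph{orientation} we mean a graded ring map $\psi\colon BP_*\to M_*$ classifying a law that is strictly isomorphic over $M_*$ to the formal group law of the universal elliptic curve. The Hirzebruch genus of level three provides an orientation $\phi_H$.

Over $\Oq$ the universal curve becomes the Tate curve. Hence, for every orientation, the expanded law is strictly isomorphic over $\Oq$ to the multiplicative law (cf.\ \cite[\S3.1]{HN}). The 2--typical form of the latter is classified by the Todd orientation
$$\mathrm{Td}(v_1)=1,\qquad \mathrm{Td}(v_h)=0\quad(h\geq2).$$
Setting $q=0$ shows that the law at the cusp is also strictly isomorphic to the multiplicative one, over $\cO$. Composing the two isomorphisms gives a ring map
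$$\rho_\psi\colon BP_*BP\to\Oq,\qquad \rho_\psi\eta_L(x)=\psi(x)(0),\quad\rho_\psi\eta_R(x)=\psi(x)(q).$$

We can now recall the definition of $f$ \cite{Lau}, in the algebraic form of \cite[\S2]{HN} and \cite[\S4]{BL}. The cobar complex, whose first differential is $d=\eta_R-\eta_L$, is rationally acyclic in positive degrees. So every class in $\mathrm{Ext}^{2,2w}$ is represented by an integral cocycle $db$ with $b\in BP_{2w}BP\otimes\Q$, and
\begin{equation}\label{deff}
f([db])=\rho_{\phi_H}(b)\in W_w.
\end{equation}
This is the sign convention of \cite{BL} and \cite{vB}. The formula in \cite{HN} has an additional minus sign.

\subsection{A normalized orientation}

\begin{lem}\label{orient}
There is an orientation $\phi$ such that, writing $v_h$ for $\phi(v_h)$,
\begin{itemize}
\item[\textup{(a)}] $v_1=E_1$, and $v_1(q)\equiv1$, $v_2(q)\equiv T\mod 2\Oq$;
\item[\textup{(b)}] $M_*=\cO[v_1,v_2]$, and $v_3$ is divisible by $v_1v_2$.
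\end{itemize}
\end{lem}

\begin{proof}
The isomorphism at the cusp is a ring map $\theta_0\colon BP_*BP\to\cO$ with $\theta_0\eta_L(x)=\phi_H(x)(0)$ and $\theta_0\eta_R=\mathrm{Td}$. Define a graded ring map $\theta\colon BP_*BP\to M_*$ by
$$\theta\eta_L=\phi_H,\qquad\theta(t_h)=\theta_0(t_h)E_1^{2^h-1},$$
and put $\phi=\theta\eta_R$. Since $E_1(0)=1$, the constant term of $\theta$ is $\theta_0$. Hence $v_1(0)=1$ and $v_2(0)=v_3(0)=0$. In particular $v_1=E_1$. Applying $\rho_\phi$ to \eqref{unit}, with $u=\rho_\phi(t_1)\in\Oq$, gives
$$E_1(q)=1+2u,\qquad v_2(q)\equiv u^2+u=T\mod2.$$
This proves (a).

As $v_2$ has weight three and vanishes at the cusp, it is a multiple of $E_1^3-E_3$. The factor is a unit, because the coefficient of $q$ in $v_2$ is congruent to $3$ modulo 2. So $M_*=\cO[v_1,v_2]$. Finally, $v_3$ has weight seven, so it is a combination of $v_1^7$, $v_1^4v_2$ and $v_1v_2^2$. The first monomial does not occur, because $v_3(0)=0$.
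\end{proof}

\begin{rmk}
The series $u$ is the first of the Artin--Schreier generators studied in \cite[\S3.1]{HN}. The congruence $v_2(q)\equiv T$ corresponds to the congruence $E_3-1\equiv T$ that \cite{vB} reads off from the Eisenstein series. In effect, we have arranged that the auxiliary form $E_3-E_1^3$ used there is the image of $v_2$, up to a unit.
\end{rmk}

\subsection{The $f$--invariant as a $q$--expansion}

The orientation $\phi$ maps $BP_*/(2^\infty,v_1^\infty)$ to
$$P_*=M_*[\tfrac12,v_1^{-1}]\big/\left(M_*[\tfrac12]+M_*[v_1^{-1}]\right).$$
Since $v_1(q)$ is a unit of $\Oq$, taking expansions defines a homomorphism $P_w\to W_w$.

\begin{lem}\label{expand}
If $z\in BP_*/(2^\infty,v_1^\infty)$ is invariant of degree $2w$, then $f(\eta(z))$ is the $q$--expansion of $\phi(z)\in P_w$.
\end{lem}

\begin{proof}
Lift $z$ to $\tilde z\in v_1^{-1}BP_*/2^\infty$. Invariance means that there is an element $b\in BP_{2w}BP\otimes\Q$ with
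$$\eta_R(\tilde z)-\eta_L(\tilde z)=b\quad\text{in }v_1^{-1}BP_*BP/2^\infty.$$
By the definition of the connecting homomorphisms, $\eta(z)=[db]$. Both $\rho_{\phi_H}$ and the expansion of $\theta$ are ring maps $BP_*BP\to\Oq$ that send $v_1$ to a unit, so we may apply them to this equation. Modulo $\Oq$, we obtain
$$\phi_H(\tilde z)(q)-\phi_H(\tilde z)(0)\equiv\rho_{\phi_H}(b),\qquad
\phi(\tilde z)(q)-\phi_H(\tilde z)(q)\equiv\theta(b)(q).$$
Constants vanish in $W_w$, and so does $\theta(b)\in M_w\otimes\Q$. Adding the two congruences gives $\phi(\tilde z)(q)=\rho_{\phi_H}(b)$ in $W_w$. By \eqref{deff}, this is $f(\eta(z))$.
\end{proof}

\subsection{Explicit computations}

From now on, $x_n$ and $y_i$ denote their images under $\phi$. By Lemma \ref{orient}(b) we can write $v_3=v_1v_2g$ with $g\in M_3$. Then
\begin{equation}\label{x}
x_1=v_2^2-v_1^3g,\qquad x_2=x_1^2-v_1^3v_2^3-v_1^6v_2g.
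\end{equation}
So all $x_n$ lie in $M_*$. For odd $s$ we put
$$N=s2^n,\qquad \xi=x_n^s-v_2^N.$$
We will repeatedly use the fact that, in any commutative ring, $A\equiv B$ modulo $2$ implies $A^{2^e}\equiv B^{2^e}$ modulo $2^{e+1}$.

\begin{lem}\label{binom}
The form $\xi$ is divisible by $v_1^3$. If $1\leq e<n$ and $L=2^{n-e-1}$, then
$$\xi\equiv2^{e-1}v_1^{3L}v_2^{N-L}\mod(2^e,v_1^{6L}).$$
\end{lem}

\begin{proof}
The first claim is clear from \eqref{x}, which also gives $x_2\equiv v_2^4+v_1^3v_2^3$ modulo $(2,v_1^6)$. Hence
$$x_2^L\equiv v_2^{4L}+v_1^{3L}v_2^{3L}\mod2$$
in the ring $M_*/(v_1^{6L})$. Raise this to the power $s2^{e-1}$, obtaining a congruence modulo $2^e$. The left side becomes $x_n^s$. Since $v_1^{3L}$ has square zero, the right side becomes $v_2^N+s2^{e-1}v_1^{3L}v_2^{N-L}$.
\end{proof}

The following formula contains both theorems.

\begin{prop*}
Let $\beta_{N/j,r}$ be any of the elements \eqref{first} or \eqref{second}, with $N=s2^n$. If $n>r$, put $L=2^{n-r-1}$. Then, modulo $\DD_{3N-j}$,
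$$f(\beta_{N/j,r})\equiv\frac{T^N}{2^r}+
\begin{cases}
\frac12T^{N-L}&\text{if }n>r,\\[2pt]
\frac12T^N&\text{if }(n,r)=(2,3),\\[2pt]
0&\text{otherwise.}
\end{cases}$$
In the first case, the second summand vanishes if $j\leq3L$.
\end{prop*}

\begin{proof}
The conditions on the indices give $r\leq n+1$ and $j\leq N$. They also give $j\leq a_{n-r+1}$, except when $(n,r)=(2,3)$; that case arises only in \eqref{second} and has $j=2$. Thus
\begin{equation}\label{range}
j\leq6L\ \text{ if }n>r,\qquad j\leq2\ \text{ if }n\leq r.
\end{equation}
Since $2N\leq3N-j$, the asserted value lies in $\DD_{3N-j}\otimes\Q/\Z$, and it suffices to verify the formula in $W_{3N-j}$.

Let $y$ be $v_1^j$ in case \eqref{first}, and $y_i^m$ in case \eqref{second}. Multiplication by $v_2$ is injective on $P_*$, because $M_*=\cO[v_1,v_2]$. So the image under $\phi$ of the defining fraction can be read off after inverting $v_2$, and it is
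$$\frac{x_n^s}{2^ry}=\frac{v_2^N}{2^ry}+\frac{\xi}{2^ry}\in P_{3N-j}.$$
By Lemma \ref{expand}, we have to expand these two terms.

\medskip\noindent\emph{The first term.} By Lemma \ref{orient}(a), we have $v_1(q)\equiv1$ modulo 2 and
$$y_1(q)=1+4T-4v_2(q)/v_1(q)\equiv1\mod8.$$
Repeated squaring gives $y(q)\equiv1$ modulo $2^r$ in both cases. Likewise $v_2(q)^N\equiv T^N$ modulo $2^{n+1}$, and hence modulo $2^r$. So the first term expands to $T^N/2^r$.

\medskip\noindent\emph{The second term in case \eqref{first}.} By \eqref{range} and Lemma \ref{binom} with $e=r$, we have in $P_*$
\begin{equation}\label{polar}
\frac{\xi}{2^rv_1^j}=
\begin{cases}
\frac12v_1^{3L-j}v_2^{N-L}&\text{if }n>r,\\
0&\text{if }n\leq r.
\end{cases}
\end{equation}
The upper entry expands to $\frac12T^{N-L}$. If $j\leq3L$, it is holomorphic and hence zero in $P_*$.

\medskip\noindent\emph{The second term in case \eqref{second}.} Here $r=i+2$. Repeated squaring of $y_1=v_1^2(1-4v_1^{-3}v_2)$ gives $y\equiv v_1^j(1-m2^{r-1}v_1^{-3}v_2)$ modulo $2^r$. Therefore
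$$\frac{\xi}{2^ry}=\frac{\xi}{2^rv_1^j}+\frac{m\,\xi v_2}{2v_1^{j+3}}.$$
The first fraction on the right is again given by \eqref{polar}. For the last one, use Lemma \ref{binom} with $e=1$. If $n\geq3$, then $\xi$ is divisible by $v_1^{3\cdot2^{n-2}}$ modulo 2, while
$$j+3\leq a_{n-2}+3\leq3\cdot2^{n-2},$$
so the fraction vanishes. If $n=2$, then $r=3$, $j=2$, $m=1$, and $\xi\equiv v_1^3v_2^{N-1}$ modulo $(2,v_1^6)$. The fraction is then $v_2^N/2v_1^2$, which expands to $\frac12T^N$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{one} and \ref{two}]
Theorem \ref{one}(iii) and Theorem \ref{two}(ii) and (iv) are the first case of the Proposition, with $n=l+r+1$ and $L=2^l$. Theorem \ref{one}(i) and (ii) and Theorem \ref{two}(i) are the third case, with $(n,r)=(0,1)$, $(1,1)$ and $(2,2)$.

In Theorem \ref{two}(iii) we have $N=4k$, $r=3$ and $j=2$. For odd $k$, the second case gives $\frac58T^{4k}$. For even $k$, either $n=3$, or $n>3$ and $j\leq3L$, so the value is $\frac18T^{4k}$. Since $T$ has an integral expansion, both values agree with $\frac{1+4k}8T^{4k}$.
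\end{proof}

\end{document}
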